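\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Matrix Harnack inequality for the Neumann problem]{Hamilton's Matrix Harnack Inequality and Convexity for the Neumann Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

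\begin{abstract}
We determine all bounded Lipschitz domains in $\bR^d$ on which Hamilton's matrix Harnack inequality holds for the heat equation with Neumann boundary condition. They are exactly the convex polytopes without obtuse dihedral angles. The inequality therefore holds with its Euclidean constant on the regular simplex of every dimension, and it fails on every smooth domain. Among convex domains, the same polytopes are the only ones on which the heat flow with unit boundary flux preserves convexity. On these polytopes we also prove that convexity is preserved by viscous Hamilton--Jacobi equations with an arbitrary Lipschitz Hamiltonian.
\end{abstract}

\subjclass[2020]{35K08, 35B45, 35E10, 60J60, 52B11}
\maketitle

\section{Introduction}

Let $d\ge2$ and let $\Omega\subset\bR^d$ be a bounded Lipschitz domain with outward unit normal $\nu$. We consider positive solutions of the Neumann problem
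\begin{equation}\label{heat}
\left\{
\begin{aligned}
\partial_tu&=\Delta u, &&(t,x)\in(0,\infty)\times\Omega;\\
\partial_\nu u&=0, &&(t,x)\in(0,\infty)\times\pO,
\end{aligned}
\right.
\end{equation}
and ask for which $\Omega$ all of them satisfy
\begin{equation}\label{hamilton}
D^2\log u(t,x)+\frac1{2t}I\ge0,\qquad (t,x)\in(0,\infty)\times\Omega .
\end{equation}

The trace of \eqref{hamilton} is the inequality of Li and Yau \cite{LY}. They proved it on compact manifolds of nonnegative Ricci curvature, and they allowed a convex boundary with the Neumann condition. Hamilton \cite{Ham} proved the matrix inequality \eqref{hamilton} on closed manifolds with nonnegative sectional curvature and parallel Ricci tensor. To our knowledge, it has remained open which boundaries his inequality allows, even in Euclidean space. The method of images gives \eqref{hamilton} on boxes and on the other fundamental domains of reflection groups, and we know of no earlier positive result on any other bounded domain.

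The difficulty appears when the boundary condition is differentiated. If $v=\log u$ and $\tau$ is a tangent vector, then
\[
D^2v(\nu,\tau)=-\mathrm{II}(Dv,\tau)\qquad\text{on }\pO,
\]
where $\mathrm{II}$ is the second fundamental form. On a flat boundary this is a homogeneous Dirichlet condition for the mixed derivatives. On a curved boundary it couples the Hessian to the gradient, and convexity of $\Omega$ gives the coupling no useful sign. If the boundary is piecewise flat, the Hessian may instead be unbounded at the edges.

We give a complete answer. \emph{Inequality \eqref{hamilton} holds for all positive solutions if and only if $\Omega$ is a convex polytope none of whose dihedral angles exceeds $\pi/2$.} In the plane, these are the rectangles and the triangles without an obtuse angle. We also show that the same polytopes are exactly the convex domains on which the heat flow with Neumann data preserves convexity, or a lower bound on the Hessian.

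For sufficiency, we write the ratio of the Neumann kernel to the Gaussian kernel as an exponential moment of the boundary local times of a reflected bridge. In a non-obtuse polytope, these local times are convex functions of the starting point, path by path. For necessity, we place the heat source at a boundary point $z$. The normal derivative of the ratio vanishes at $z$, so \eqref{hamilton} forces the ratio to be nondecreasing along the inner normal. Comparing its values at $z$ and deep inside $\Omega$ gives an inequality between two Laplace transforms associated with the chords issuing from $z$. That inequality excludes short chords, and hence both curvature and obtuse angles. The argument uses no smoothness of the boundary.

Matrix Harnack estimates have mostly been studied without boundary. We refer to \cite{LZ,QZ} for recent results on manifolds, and to \cite{Cou,Lee} for the torus and the JKO scheme. Helmensdorfer and Topping \cite{HT} explained that in $\bR^d$ inequality \eqref{hamilton} reduces to the log-convexity of sums of log-convex functions, and we use this reduction. For scalar estimates on convex domains, see \cite{GT}. For the behavior of the Neumann kernel near a nonsmooth boundary, see \cite{Brown,FL}.

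Less is known about convexity under Neumann conditions. The homogeneous Neumann semigroup does not preserve convexity \cite{BB}, so some compatibility between the datum and the flux is needed. Lin and Liu \cite{LL} recently treated first order equations on smooth convex domains by the convex envelope method of \cite{ALL}. They point out that second order equations are considerably more delicate, and they treat these only in one dimension. Theorems \ref{thm-main} and \ref{thm-HJ} below address the second order problem in every dimension. For the stationary problem with constant flux on polytopes, Andrews, Clutterbuck and Hauer \cite{ACH} found a larger class of domains, the products of circumsolids. The non-obtuse condition itself is familiar from elliptic regularity in polyhedra (see \cite{EL}) and from queueing theory, where it gives the regulator of the Skorokhod problem a least element property (see \cite{CM,HR}).

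Section 2 fixes the notation and states the main theorem. Section 3 proves convexity for general nonlinear Neumann problems on non-obtuse polytopes, starting from a pathwise estimate. Section 4 contains the proof of the main theorem. The appendices list the published facts that we use and prove an upper bound for the heat kernel.

\section{Preliminaries and Main Result}

\subsection{Notations and definition of solutions}

We write $Du$ and $D^2u$ for the spatial gradient and Hessian, $\sigma$ for the surface measure on $\pO$, and $R$ for the diameter of $\Omega$. Balls $B(x,r)$ are open. The constants $c,C>0$ may change between occurrences. Let
\[
G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}.
\]
The Neumann Laplacian is the operator of the form $\int_\Omega|Du|^2$ on $H^1(\Omega)$. We denote its semigroup by $P_t$ and its heat kernel by $p_t(x,y)$. For a bounded measurable flux $g$ on $\pO$, we set
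\begin{equation}\label{Q}
Q^g_tf(x)=P_tf(x)+\int_0^t\!\!\int_{\pO}p_s(x,\zeta)g(\zeta)\,\sigma(d\zeta)\,ds .
\end{equation}
This is the weak solution of $\partial_tu=\Delta u$, $\partial_\nu u=g$, $u(0)=f$.

\begin{defn}
A \emph{positive solution} of \eqref{heat} is a function $u>0$ such that $u(s)\in L^2(\Omega)$ and $u(t)=P_{t-s}u(s)$ for all $0<s<t$.
\end{defn}

In particular, $p_t(\cdot,y)$ is a positive solution for every $y\in\Ob$.

When $\Omega$ is convex, a point $z\in\pO$ is called \emph{regular} if it has only one supporting hyperplane, which we denote by $T_z$. Almost every boundary point is regular, and $\nu$ is continuous on the set of regular points. A point touched from inside by a ball is regular. For $y\in\Ob$ and regular $\zeta$, we put
\[
\beta_y(\zeta)=(\zeta-y)\cdot\nu(\zeta)\in[0,R].
\]

\subsection{Assumptions and main result}

We use three conditions on the domain, each stronger than the one before.
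\begin{itemize}
\item[$(\cA1)$] $\Omega$ is a bounded, connected, open set with Lipschitz boundary.
\item[$(\cA2)$] $\Omega$ is a bounded, convex, open set.
\item[$(\cA^*)$] $\Omega=\{x:\ \nu_i\cdot x<b_i,\ i=1,\dots,N\}$ is a bounded polytope whose facets $F_1,\dots,F_N$ have outward unit normals $\nu_1,\dots,\nu_N$ satisfying
\[
\nu_i\cdot\nu_j\le0\qquad\text{for all }i\ne j .
\]
\end{itemize}
Facets are closed sets. Under $(\cA^*)$ we call $\Omega$ a \emph{non-obtuse polytope} and write $\delta_i(x)=b_i-\nu_i\cdot x$.

We are interested in the following properties of the heat flow.
\begin{itemize}
\item[$(\cP1)$] Every positive solution of \eqref{heat} satisfies \eqref{hamilton}.
\item[$(\cP2)$] If $f\in C^1(\Ob)$ is convex and $\partial_\nu f\le1$, then the solution $Q^1_tf$ with unit flux is convex for all $t>0$.
\item[$(\cP3)$] If $f\in C^1(\Ob)$, $f+|x|^2/2$ is convex and $\partial_\nu f\le0$, then $D^2P_tf\ge-I$ for all $t>0$.
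\end{itemize}

\begin{thm}\label{thm-main}
Under $(\cA1)$, property $(\cP1)$ holds if and only if $\Omega$ is a non-obtuse polytope. Under $(\cA2)$, each of the properties $(\cP2)$ and $(\cP3)$ holds if and only if $\Omega$ is a non-obtuse polytope.
\end{thm}

Condition $(\cA^*)$ is classically equivalent to all dihedral angles being at most $\pi/2$. By Coxeter \cite{Cox}, such polytopes are the orthogonal products of simplices with non-obtuse dihedral angles. The proofs do not use these two facts.

The boundary inequalities in $(\cP2)$ and $(\cP3)$ are one-sided compatibility conditions of the kind considered in \cite{LL} in dimension one. Some condition of this kind is needed. For example, the homogeneous Neumann flow on an interval turns a nonconstant linear function into a nonconvex one.

The theorem gives a Hessian estimate that depends neither on the dimension nor on the shape of the polytope.

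\begin{cor}
Under $(\cA^*)$, if $0\le f\le1$, then
\[
-\frac{P_tf}{2t}\,I\le D^2P_tf\le\frac{1-P_tf}{2t}\,I\qquad\text{in }\Omega,\quad t>0 .
\]
\end{cor}

\begin{proof}
Inequality \eqref{hamilton} implies $D^2u\ge-uI/2t$. Apply this to $P_t(f+\eps)$ and $P_t(1-f+\eps)$, and let $\eps\downarrow0$.
\end{proof}

\begin{exam}
The normals of the regular simplex in $\bR^d$ satisfy $\nu_i\cdot\nu_j=-1/d$ for $i\ne j$, so $(\cP1)$--$(\cP3)$ hold. For $d\ge3$, its dihedral angle $\arccos(1/d)$ lies strictly between $\pi/3$ and $\pi/2$, and the method of images is unavailable. All three properties fail on the ball, on every obtuse triangle, and on every convex polygon with more than four sides. They also fail on a square once its corners are rounded, however slightly. The Li--Yau inequality holds on all of these domains.
\end{exam}

\section{Convexity of solutions for general nonlinear Neumann problems}

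Throughout this section we assume $(\cA^*)$. Fix real numbers $g_1,\dots,g_N$, let $g=g_i$ on $F_i$, and write $Q_t=Q_t^g$. For a Lipschitz function $H:\bR^d\to\bR$, consider
\begin{equation}\label{HJ}
\left\{
\begin{aligned}
\partial_tu&=\Delta u+H(Du) &&\text{in }(0,\infty)\times\Omega;\\
\partial_{\nu_i}u&=g_i &&\text{on }(0,\infty)\times F_i;\\
u(0)&=f .
\end{aligned}
\right.
\end{equation}
By a solution we mean a function $u\in L^\infty_{\rm loc}([0,\infty);H^1(\Omega))$ such that
\begin{equation}\label{mild}
u(t)=Q_tf+\int_0^tP_{t-s}H(Du(s))\,ds,\qquad t\ge0 .
\end{equation}
The set
\[
\Pi=\{q\in\bR^d:\ q\cdot\nu_i\le g_i,\ i=1,\dots,N\}
\]
is compact, because $\Omega$ is bounded. Let $\cK$ be the class of continuous convex functions on $\Ob$ whose gradient lies in $\Pi$ almost everywhere.

\begin{thm}\label{thm-HJ}
Let $(\cA^*)$ hold. For every $f\in\cK$, problem \eqref{HJ} has a unique solution, and $u(t)\in\cK$ for all $t\ge0$. The class $\cK$ contains every convex $f\in C^1(\Ob)$ such that $\partial_{\nu_i}f\le g_i$ on $F_i$ for all $i$.
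\end{thm}

The Hamiltonian is not required to be convex or monotone. We treat the linear equation in Section \ref{sec-path} and add the Hamiltonian by a splitting argument in Section \ref{sec-split}.

\subsection{The pathwise estimates}\label{sec-path}

The first lemma is a form of the least element property of the regulator (see \cite{CM,HR}). We prove it here because the Gram matrix of the normals is singular and because we need a time-dependent weight. Inequalities between vectors are meant componentwise.

\begin{lem}\label{lem-least}
Let $X,Y:[0,s]\to\Ob$, $\rho:[0,s]\to(0,\infty)$ and $\Lambda,K:[0,s]\to\bR^N$ be continuous. Suppose that $\Lambda$ and $K$ are nondecreasing, that $\Lambda_0=0\le K_0$, and that $\Lambda^i$ increases only when $X\in F_i$. If
\[
Y_r-X_r=\rho_r\sum_j(\Lambda^j_r-K^j_r)\,\nu_j,\qquad r\in[0,s],
\]
then $\Lambda\le K$ on $[0,s]$.
\end{lem}

\begin{proof}
Put $m_i(r)=\max_{r'\le r}(\Lambda^i_{r'}-K^i_{r'})^+$. Suppose that $m_i(r)>0$, and let $r_i\in(0,r]$ be the first time at which $\Lambda^i-K^i$ equals $m_i(r)$. Since $K^i$ is nondecreasing, $\Lambda^i_{r'}<\Lambda^i_{r_i}$ for all $r'<r_i$. Hence $X_{r_i}\in F_i$, and so $\nu_i\cdot(Y_{r_i}-X_{r_i})\le0$. By $(\cA^*)$,
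\[
m_i(r)\le-\sum_{j\ne i}(\nu_i\cdot\nu_j)(\Lambda^j_{r_i}-K^j_{r_i})\le-\sum_{j\ne i}(\nu_i\cdot\nu_j)\,m_j(r).
\]
Multiplying by $m_i(r)$ and summing over $i$ gives $|\sum_im_i(r)\nu_i|^2\le0$. Thus
\begin{equation}\label{null}
\sum_im_i(r)\,\nu_i=0,\qquad r\in[0,s].
\end{equation}

Assume that $m$ is not identically zero, and let $r_0$ be the last time at which it vanishes. If $r>r_0$ and $m_i(r)>0$, then $X$ visits $F_i$ during $(r_0,r]$. For $r$ close enough to $r_0$, this implies $X_{r_0}\in F_i$. Now take the scalar product of \eqref{null} with $X_{r_0}-x_0$, where $x_0\in\Omega$. We obtain $\sum_im_i(r)\delta_i(x_0)=0$, which is impossible.
\end{proof}

Let $W$ be a Brownian motion in $\bR^d$. By Appendix \ref{app-facts}, the reflected Brownian motion
\begin{equation}\label{RBM}
X_t=x+\sqrt2\,W_t-\sum_i\nu_iL^i_t
\end{equation}
satisfies
\begin{equation}\label{FK}
Q_tf(x)=E\Big[f(X_t)+\sum_ig_iL^i_t\Big].
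\end{equation}

\begin{prop}\label{prop-linear}
We have $Q_t\cK\subset\cK$ for every $t\ge0$.
\end{prop}

\begin{proof}
Let $f\in\cK$. At each point of $\Ob$, the function $f$ has a subgradient in $\Pi$. Therefore
\begin{equation}\label{push}
f(x')\le f(x)+\sum_ic_ig_i\quad\text{if }x,x'\in\Ob,\quad x'=x+\sum_ic_i\nu_i,\quad c_i\ge0 .
\end{equation}
All processes below are driven by the same $W$.

\textbf{Step 1.} Let $(X',L')$, $(X'',L'')$ and $(X,L)$ start from $x'$, $x''$ and $x=(x'+x'')/2$, respectively. Put $Y=(X'+X'')/2$ and $K=(L'+L'')/2$. Then $Y\in\Ob$ and $Y-X=\sum_j(L^j-K^j)\nu_j$. Lemma \ref{lem-least} gives $L\le K$. By \eqref{push} and the convexity of $f$,
\[
f(X_t)+\sum_ig_iL^i_t\le f(Y_t)+\sum_ig_iK^i_t\le\frac{f(X'_t)+f(X''_t)}2+\sum_ig_iK^i_t .
\]
Taking expectations shows that the continuous function $Q_tf$ is convex.

\textbf{Step 2.} Now let $(X,L)$ start from $x+\eps\nu_i\in\Omega$, where $\eps>0$, and let $(Y,L')$ start from $x\in\Omega$. Let $K$ be obtained from $L'$ by adding $\eps$ to the $i$th component. Again $Y-X=\sum_j(L^j-K^j)\nu_j$, so $L\le K$. Then \eqref{push} and \eqref{FK} give
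\[
Q_tf(x+\eps\nu_i)\le Q_tf(x)+\eps g_i .
\]
Hence $DQ_tf\in\Pi$.
\end{proof}

\subsection{Convexity of the solution (Proof of Theorem \ref{thm-HJ})}\label{sec-split}

\begin{proof}[Proof of Theorem \ref{thm-HJ}]
\textbf{Step 1.} Let $f\in C^1(\Ob)$ be convex, with $\partial_{\nu_i}f\le g_i$ on $F_i$. For $x\in\Omega$, put $x'=x+\delta_i(x)\nu_i$. By $(\cA^*)$, we have $\delta_j(x')\ge\delta_j(x)>0$ for $j\ne i$, so $x'\in F_i$. Convexity gives $Df(x)\cdot\nu_i\le Df(x')\cdot\nu_i\le g_i$. Thus $f\in\cK$.

The spectral theorem gives $\|DP_t\phi\|_{L^2}\le t^{-1/2}\|\phi\|_{L^2}$. Uniqueness for \eqref{mild} follows from this bound and Gronwall's inequality with a weakly singular kernel.

\textbf{Step 2.} For $v\in\cK$ and $h>0$, we use Hopf's formula \cite{Hopf}:
\[
S_hv(x)=\max_{q\in\Pi}\{q\cdot x-v^*(q)+hH(q)\},\qquad v^*(q)=\max_{x\in\Ob}\{q\cdot x-v(x)\}.
\]
The function $S_hv$ is a maximum of affine functions with slopes in $\Pi$, so it belongs to $\cK$. Let $x\in\Omega$ be a point at which both $v$ and $S_hv$ are differentiable. The slope $Dv(x)$ is admissible in the maximum, and the maximizer is $DS_hv(x)$. Consequently,
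\begin{equation}\label{sandwich}
H(Dv(x))\le\frac{S_hv(x)-v(x)}h\le H(DS_hv(x)).
\end{equation}

\textbf{Step 3.} Define $u^0=f$ and $u^{k+1}=Q_hS_hu^k$, and put $e^k=(S_hu^k-u^k)/h$. By Proposition \ref{prop-linear}, $u^k\in\cK$. By \eqref{sandwich}, $|e^k|\le\max_\Pi|H|$. Since $Q$ is a semigroup and $Q_t(v+\phi)=Q_tv+P_t\phi$, we have
\begin{equation}\label{discrete}
u^k=Q_{(k-j)h}u^j+h\sum_{l=j}^{k-1}P_{(k-l)h}e^l,\qquad j<k .
\end{equation}
The functions in $\cK$ have a common Lipschitz constant. Hence \eqref{gauss} and \eqref{surface} give
\[
|Q_\tau v-v|\le C\sqrt\tau\qquad\text{for }v\in\cK,\ \tau\le1 .
\]
By \eqref{discrete} and the Arzel\`a--Ascoli theorem, along a sequence $h\downarrow0$ the functions $u^{\lfloor t/h\rfloor}$ converge locally uniformly on $[0,\infty)\times\Ob$. The limit $u$ satisfies $u(t)\in\cK$.

For each $t$, the convex functions $u^{\lfloor t/h\rfloor}$ and $S_hu^{\lfloor t/h\rfloor}$ both converge to $u(t)$. Their gradients therefore converge almost everywhere to $Du(t)$. By \eqref{sandwich}, $e^{\lfloor t/h\rfloor}\to H(Du(t))$ boundedly and almost everywhere. Passing to the limit in \eqref{discrete} with $j=0$ gives \eqref{mild}.
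\end{proof}

\section{Proof of Theorem \ref{thm-main}}

We begin with four lemmas, all under $(\cA2)$. The first compares $p_t$ with the Gaussian kernel. Its last assertion is the well-known lower bound on convex domains (cf.\ \cite{Cha}).

\begin{lem}\label{lem-duhamel}
Let $x\in\Ob$. Put $\vartheta=1$ if $y\in\Omega$, and $\vartheta=1/2$ if $y$ is a regular boundary point. Then
\begin{equation}\label{duhamel}
\vartheta\,p_t(x,y)=G_t(x-y)+\int_0^t\!\!\int_{\pO}p_{t-\theta}(x,\zeta)\,G_\theta(\zeta-y)\,\frac{\beta_y(\zeta)}{2\theta}\,\sigma(d\zeta)\,d\theta .
\end{equation}
In particular, $p_t(x,y)\ge G_t(x-y)$ on $\Ob\times\Ob$.
\end{lem}

\begin{proof}
Let $I(\theta)=\int_\Omega p_{t-\theta}(x,\xi)G_\theta(\xi-y)\,d\xi$ for $0<\theta<t$. The weak Neumann condition for $p$ and Green's formula give
\[
I'(\theta)=\int_{\pO}p_{t-\theta}(x,\zeta)\,\partial_\nu G_\theta(\zeta-y)\,\sigma(d\zeta),
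\qquad \partial_\nu G_\theta(\zeta-y)=-\frac{\beta_y(\zeta)}{2\theta}G_\theta(\zeta-y).
\]
Since $\Omega$ has density $\vartheta$ at $y$, we have $I(0+)=\vartheta p_t(x,y)$. By \eqref{gauss}, $I(t-)=G_t(x-y)$. Integration gives \eqref{duhamel}. The lower bound follows for $y\in\Omega$ from $\beta_y\ge0$, and then on $\Ob$ by continuity.
\end{proof}

We shall use two elementary relations. For $0<\theta<t$, put
\[
\theta'=\theta(t-\theta)/t,\qquad m=z+\frac\theta t(x-z).
\]
Completing the square gives
\begin{equation}\label{bridge}
G_\theta(\zeta-z)\,G_{t-\theta}(x-\zeta)=G_t(x-z)\,G_{\theta'}(\zeta-m).
\end{equation}
If $z\in\pO$ and $B(x,r)\subset\Omega$, then $B(m,r\theta/t)\subset\Omega$ by convexity, while $|m-z|\le R\theta/t$. Hence, with $\kappa=r/(r+R)$,
\begin{equation}\label{cone}
|\zeta-m|\ge\frac{r\theta}t\quad\text{and}\quad|\zeta-m|\ge\kappa|\zeta-z|\qquad\text{for all }\zeta\in\pO .
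\end{equation}

The next bound has no loss in the exponent and no polynomial factor, and both features are needed. It is proved in Appendix \ref{app-ratio}.

\begin{lem}\label{lem-ratio}
For each $r>0$ there is $C=C(\Omega,r)$ such that
\[
p_t(z,x)\le C\,G_t(z-x)\qquad\text{whenever }B(x,r)\subset\Omega,\quad z\in\pO,\quad 0<t\le1 .
\]
\end{lem}

A one-sided Hessian bound lets us evaluate the Neumann condition at a given point.

\begin{lem}\label{lem-normal}
Let $v\in H^1(\Omega)\cap C^2(\Omega)$ be a weak solution of $\Delta v=\phi$, $\partial_\nu v=\gamma$, with $\phi$ and $\gamma$ bounded. Suppose that $D^2v\ge-CI$ in $\Omega$. Then $v\in C^1(\Ob)$. If $z$ is regular and $\gamma(\zeta)\to0$ as $\zeta\to z$ through regular points, then $Dv(z)\cdot\nu(z)=0$.
\end{lem}

\begin{proof}
The eigenvalues of $D^2v$ are bounded below and have a bounded sum, so they are bounded. As $\Omega$ is convex, $Dv$ is Lipschitz and extends to $\Ob$. The divergence theorem gives $Dv\cdot\nu=\gamma$ almost everywhere on $\pO$. Let $\zeta\to z$ through regular points at which this identity holds.
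\end{proof}

For a regular point $z$ and $a>0$, define the half-ball
\[
U(z,a)=\{x\in B(z,a):\ (x-z)\cdot\nu(z)<0\}.
\]
Each of our three properties will be shown to imply the following flatness condition.
\begin{itemize}
\item[$(\cF)$] For every $r>0$ there is $a>0$ with this property. If $z\in\pO$ is touched from inside by a ball, and $B(z-s\nu(z),r)\subset\Omega$ for some $s>0$, then $U(z,a)\subset\Omega$.
\end{itemize}

\begin{lem}\label{lem-geom}
Conditions $(\cA2)$ and $(\cF)$ imply $(\cA^*)$.
\end{lem}

\begin{proof}
Call $F=\Ob\cap T$ a facet if $T$ is a supporting hyperplane and $F$ has nonempty interior $F^\circ$ relative to $T$. Every point of $F^\circ$ is touched from inside by a ball. By $(\cF)$, a boundary point nearest to a given point of $\Omega$ belongs to a facet.

Let $F\subset T$ be a facet with normal $n$, and let $\pi$ be the orthogonal projection onto $T$. We claim that $\pi(\Omega)\subset F$. The set $\pi(\Omega)$ is convex, is open in $T$, and contains $F^\circ$. If the claim fails, it contains a point $z_0\in F\setminus F^\circ$. Then $B(z_0-sn,2r)\subset\Omega$ for some $s,r>0$. Take $a$ from $(\cF)$ for this $r$, and take $z\in F^\circ$ with $|z-z_0|<\min\{a,r\}$. Then $B(z-sn,r)\subset\Omega$, and so $U(z,a)\subset\Omega$. It follows that $T\cap B(z,a)\subset F$. Hence $z_0\in F^\circ$, a contradiction.

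Let $F'$ be another facet, with normal $n'$, and let $x$ be a point of its relative interior. Then $x\notin T$. By the claim and continuity, $\pi(x)=x+\delta n\in\Ob$ with $\delta>0$. This forces $n\cdot n'\le0$. In particular, there are finitely many facets.

Let $\Omega'\supset\Omega$ be the intersection of the corresponding open half-spaces. If $\Omega'\ne\Omega$, there is a point $\xi\in\pO\cap\Omega'$. For $x\in\Omega$ close to $\xi$, the boundary points nearest to $x$ lie in $\Omega'$. They also lie in facets, which are disjoint from $\Omega'$. This contradiction shows that $\Omega=\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Step 1.} \emph{$(\cA^*)$ implies $(\cP1)$.} Fix $t>0$ and $y\in\Omega$. For $x\in\Ob$, let $(X,L)$ solve the reflected bridge equation
\begin{equation}\label{rbridge}
dX_r=-\frac{X_r-y}{t-r}\,dr+\sqrt2\,dW_r-\sum_i\nu_i\,dL^i_r,\qquad X_0=x,\quad 0\le r<t,
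\end{equation}
and set $\Lambda^i_s=\int_0^s(t-r)^{-1}dL^i_r$. We first show that
\begin{equation}\label{formula}
\frac{p_t(x,y)}{G_t(x-y)}=\lim_{s\uparrow t}E\exp\Big(\frac12\sum_i\delta_i(y)\,\Lambda^i_s\Big).
\end{equation}
This is a reflected version of the bridge formula of Elworthy and Truman \cite{ET}.

Let $(\widetilde X,\widetilde L)$ solve the driftless equation \eqref{RBM}. On $F_i$ we have $(\zeta-y)\cdot\nu_i=\delta_i(y)$. It\^o's formula therefore gives, for $s<t$,
\[
G_{t-s}(\widetilde X_s-y)=G_t(x-y)\,\mathcal E_s\,\exp\Big(\frac12\sum_i\delta_i(y)\int_0^s\frac{d\widetilde L^i_r}{t-r}\Big).
\]
Here $\mathcal E$ is the stochastic exponential of $-\int(\widetilde X_r-y)\cdot dW_r/(\sqrt2(t-r))$, whose integrand is bounded on $[0,s]$. Under the measure with density $\mathcal E_s$, the pair $(\widetilde X,\widetilde L)$ solves \eqref{rbridge} on $[0,s]$ with a new Brownian motion. By uniqueness in law,
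\[
\int_\Omega p_s(x,\xi)\,G_{t-s}(\xi-y)\,d\xi=G_t(x-y)\,E\exp\Big(\frac12\sum_i\delta_i(y)\Lambda^i_s\Big).
\]
Letting $s\uparrow t$ proves \eqref{formula}.

Next, \eqref{rbridge} can be integrated to
\[
\frac{X_r-y}{t-r}=\frac{x-y}t+\sqrt2\int_0^r\frac{dW_{r'}}{t-r'}-\sum_i\nu_i\Lambda^i_r .
\]
Let $(X',\Lambda')$, $(X'',\Lambda'')$ and $(X,\Lambda)$ be driven by the same $W$ and start from $x'$, $x''$ and $(x'+x'')/2$. Lemma \ref{lem-least} applies with
\[
Y=\frac{X'+X''}2,\qquad K=\frac{\Lambda'+\Lambda''}2,\qquad\rho_r=t-r .
\]
It gives $\Lambda\le(\Lambda'+\Lambda'')/2$. Since $\delta_i(y)>0$, the Cauchy--Schwarz inequality and \eqref{formula} show that the continuous function $x\mapsto p_t(x,y)/G_t(x-y)$ is log-convex. Equivalently, $e^{|x|^2/4t}p_t(x,y)$ is log-convex in $x$.

By H\"older's inequality, integration in $y$ against a positive weight preserves log-convexity. For a positive solution $u$, the identity $u(t)=P_{t-s}u(s)$ thus gives
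\[
D^2\log u(t)\ge-\frac{I}{2(t-s)},\qquad 0<s<t.
\]
Letting $s\downarrow0$ yields \eqref{hamilton}.

\textbf{Step 2.} \emph{$(\cA^*)$ implies $(\cP2)$ and $(\cP3)$.} Property $(\cP2)$ is Theorem \ref{thm-HJ} with $H=0$ and $g_i=1$. For $(\cP3)$, take $H=0$ and $g_i=b_i$, so that $g=x\cdot\nu$. The function $f+|x|^2/2$ belongs to $\cK$. Hence
\[
Q^g_t\big(f+|x|^2/2\big)=P_tf+|x|^2/2+td
\]
is convex.

\textbf{Step 3.} \emph{$(\cA1)$ and $(\cP1)$ imply $(\cA2)$.} Let $d_\Omega$ be the intrinsic distance of $\Omega$, which is bounded. Fix $y\in\Omega$ and a small $\delta>0$, and put
\[
\psi_t(x)=|x-y|^2+4t\log P_t1_{B(y,\delta)}(x).
\]
By $(\cP1)$, the function $\psi_t$ is locally convex. If $B(x,\delta)\subset\Omega$, then $\psi_t(x)$ is at most its average over $B(x,\delta)$. Jensen's inequality and \eqref{gaffney} give
\begin{equation}\label{psi}
\psi_t(x)\le(|x-y|+\delta)^2-\big((d_\Omega(x,y)-2\delta)^+\big)^2\le|x-y|^2-d_\Omega(x,y)^2+C_0\delta,
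\end{equation}
where $C_0$ depends only on $\Omega$. Thus $\phi=C_0\delta-\psi_t$ is nonnegative at all such points $x$.

Given $x\in\Omega$, choose $\eps>0$ and points $y=x_0,\dots,x_k=x$ such that $|x_{j+1}-x_j|<\eps$ and $B(x_j,2\eps)\subset\Omega$. For $\delta<\eps$, the function $\phi$ is concave and nonnegative on $B(x_j,\eps)$. Hence $\phi(x_{j+1})\le2\phi(x_j)$. By \eqref{psi},
\[
d_\Omega(x,y)^2-|x-y|^2\le\phi(x)\le2^k\big(C_0\delta-\psi_t(y)\big).
\]
As $t\downarrow0$, we have $\psi_t(y)\to0$. Letting then $\delta\downarrow0$, we find $d_\Omega(x,y)=|x-y|$. Therefore $\Ob$ is convex, and so is its interior $\Omega$.

\textbf{Step 4.} \emph{$(\cA2)$ and $(\cP1)$ imply $(\cF)$.} Let $z$ be touched from inside by a ball of radius $r_0$. Put $n=\nu(z)$, and suppose that $x=z-sn$ satisfies $B(x,r)\subset\Omega$. Let $0<t\le1$.

The function $v=p_t(\cdot,z)$ satisfies the homogeneous Neumann condition. Its Laplacian $P_{t/2}\Delta p_{t/2}(\cdot,z)$ is bounded, and $D^2v\ge-vI/2t$ by $(\cP1)$. Lemma \ref{lem-normal} gives $v\in C^1(\Ob)$ and $Dv(z)\cdot n=0$. The convex function $\log(v/G_t(\cdot-z))$ thus has zero derivative at $z$ in the direction $-n$. It is therefore nondecreasing along the inner normal. In view of \eqref{duhamel} with $y=z$, this says that
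\begin{equation}\label{JJ}
J(z)\le J(x),
\end{equation}
where
\[
J(\xi)=\int_0^t\!\!\int_{\pO}\frac{p_{t-\theta}(\xi,\zeta)\,G_\theta(\zeta-z)}{G_t(\xi-z)}\,\frac{\beta_z(\zeta)}{2\theta}\,\sigma(d\zeta)\,d\theta .
\]

We estimate both sides of \eqref{JJ}. Write $\ell=|\zeta-z|$ and
\[
\mu(d\zeta)=\ell^{-d}\beta_z(\zeta)\,\sigma(d\zeta).
\]
For the left side, we use $p\ge G$, identity \eqref{bridge}, and the bounds $\theta/2\le\theta'\le\theta$ for $\theta\le t/2$. Since $d\ge2$,
\[
\int_0^{t/2}\theta^{-\frac d2-1}e^{-\ell^2/2\theta}\,d\theta
=c\,\ell^{-d}\int_{\ell^2/t}^\infty\lambda^{\frac d2-1}e^{-\lambda}\,d\lambda\ge c\,\ell^{-d}e^{-\ell^2/t}.
\]
Consequently,
\begin{equation}\label{Jlow}
J(z)\ge c\int e^{-\ell^2/t}\,d\mu .
\end{equation}

For the right side, Lemma \ref{lem-ratio} and \eqref{bridge} give
\[
J(x)\le C\int_0^t\!\!\int_{\pO}G_{\theta'}(\zeta-m)\,\frac{\beta_z(\zeta)}{\theta}\,\sigma(d\zeta)\,d\theta .
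\]
By \eqref{cone} and $\theta'\le\theta$,
\[
\frac{|\zeta-m|^2}{4\theta'}\ge\frac{\kappa^2\ell^2}{8\theta'}+\frac{a\ell}t,
\qquad\text{where}\quad a=\frac{\kappa r}8=\frac{r^2}{8(r+R)} .
\]
Moreover, $1/\theta\le1/\theta'$, and $\theta'$ is invariant under $\theta\mapsto t-\theta$. Hence
\[
\int_0^t(\theta')^{-\frac d2}e^{-\kappa^2\ell^2/8\theta'}\,\frac{d\theta}\theta
\le2\int_0^{t/2}(2/\theta)^{\frac d2+1}e^{-\kappa^2\ell^2/8\theta}\,d\theta\le C\ell^{-d}.
\]
It follows that
\begin{equation}\label{Jup}
J(x)\le C\int e^{-a\ell/t}\,d\mu .
\end{equation}

The measure $\mu$ is the solid angle seen from $z$. Indeed, $\beta_z=0$ almost everywhere on $\pO\cap T_z$. The radial projection from $z$ maps $\pO\setminus T_z$ bijectively onto the open hemisphere $\{\omega:|\omega|=1,\ \omega\cdot n<0\}$, with Jacobian $\ell^{-d}\beta_z$. Let $\ell(\omega)$ be the length of the chord from $z$ in the direction $\omega$, and let $\langle\cdot\rangle$ denote the average over this hemisphere. Then \eqref{JJ}--\eqref{Jup} give
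\begin{equation}\label{laplace}
\big\langle e^{-\lambda\ell^2}\big\rangle\le C\,\big\langle e^{-\lambda a\ell}\big\rangle,\qquad\lambda\ge1 .
\end{equation}
Since $\ell\le R$, this holds for all $\lambda>0$ after enlarging $C$.

Put $M_q=\langle\ell^{-q}\rangle$. Multiplying \eqref{laplace} by $\lambda^{q-1}$ and integrating over $(0,\infty)$, we obtain
\[
M_{2q}\le Ca^{-q}M_q,\qquad q>0,
\]
with $C$ independent of $q$. The interior ball gives $\ell(\omega)\ge2r_0|\omega\cdot n|$, so $M_{1/2}<\infty$. By induction, $M_q<\infty$ for $q=1,2,4,\dots$. Since $M_q^2\le M_{2q}$, we conclude that $M_q\le Ca^{-q}$ for these $q$. Letting $q\to\infty$ gives $\ell\ge a$ almost everywhere. By convexity, $U(z,a)\subset\Omega$. As $a$ depends only on $r$ and $R$, this proves $(\cF)$.

\textbf{Step 5.} \emph{Under $(\cA2)$, each of $(\cP2)$ and $(\cP3)$ implies $(\cF)$.} Let $z$, $n$, $x$ and $r$ be as in Step 4. For a bounded function $\gamma$ on $\pO$, put
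\[
w(t,\xi)=\int_0^t\!\!\int_{\pO}p_\theta(\xi,\zeta)\,\gamma(\zeta)\,\sigma(d\zeta)\,d\theta .
\]
In the case of $(\cP2)$, take $f(\xi)=n\cdot\xi$. Then $Q^1_tf=f+w(t)$ with $\gamma=1-n\cdot\nu$. In the case of $(\cP3)$, take $f(\xi)=-|\xi-z|^2/2$. Then $P_tf=f-td+w(t)$ with $\gamma=\beta_z$.

In both cases $f$ is admissible, so $w(t)$ is convex. Also $\gamma\ge0$, and $\gamma(\zeta)\to0$ as $\zeta\to z$. If $\gamma$ vanishes at a regular point $\zeta$, then $T_\zeta=T_z$. Thus $\gamma>0$ almost everywhere on $\pO\setminus T_z$.

The function $w(t)$ has flux $\gamma$, and its Laplacian $\int_{\pO}p_t(\cdot,\zeta)\gamma(\zeta)\,\sigma(d\zeta)$ is bounded. Lemma \ref{lem-normal} and convexity give $w(t,z)\le w(t,x)$. By \eqref{gauss},
\[
w(t,x)\le Ce^{-r^2/6t},\qquad t\le1 .
\]
Suppose that $U(z,r/2)\not\subset\Omega$. This connected open set meets $\Omega$, so it meets $\pO$ in a set of positive surface measure, on which $\gamma>0$ almost everywhere. Using $p\ge G$ for $t/2<\theta<t$, we get
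\[
w(t,z)\ge c\,t\,e^{-r^2/8t}.
\]
The two bounds are incompatible as $t\downarrow0$. Hence $(\cF)$ holds with $a=r/2$.

Steps 1 and 2 give sufficiency. Steps 3--5 and Lemma \ref{lem-geom} give necessity.
\end{proof}

\begin{rmk}
The necessity proofs use the three properties only for small $t$. For the unit ball, $\ell(\omega)=2|\omega\cdot n|$. Then \eqref{Jlow} and \eqref{Jup} read $J(z)\ge c\sqrt t$ and $J(x)\le Ct$. Thus $p_t(\cdot,z)$ violates \eqref{hamilton} somewhere on the radius through $z$, for every boundary point $z$ and every sufficiently small $t$.
\end{rmk}

\appendix

\section{Facts on the Neumann heat kernel and reflected diffusions}\label{app-facts}

Under $(\cA1)$, the kernel $p_t(x,y)$ is symmetric, positive and continuous on $(0,\infty)\times\Ob\times\Ob$, and it integrates to one in $y$; see \cite{BH91}. By \cite[Theorem 3.2.9]{Dav}, for each $\eta>0$ there is $C_\eta$ such that
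\begin{equation}\label{gauss}
p_t(x,y)\le C_\eta\,G_t(x-y)\exp\Big(\frac{\eta|x-y|^2}{4t}\Big),\qquad x,y\in\Ob,\quad 0<t\le1 .
\end{equation}
The Davies--Gaffney inequality \cite{Dav92} states that, for measurable $A,A'\subset\Omega$,
\begin{equation}\label{gaffney}
\int_AP_t1_{A'}\,dx\le\sqrt{|A|\,|A'|}\,\exp\Big(-\frac{d_\Omega(A,A')^2}{4t}\Big).
\end{equation}

Under $(\cA2)$, the monotonicity of surface area for convex sets gives $\sigma(\pO\cap B(m,r))\le C_d\,r^{d-1}$. Hence
\begin{equation}\label{surface}
\int_{\pO}e^{-|\zeta-m|^2/\tau}\,\sigma(d\zeta)\le C_d\,\tau^{(d-1)/2},\qquad m\in\bR^d,\quad\tau>0 .
\end{equation}

Still under $(\cA2)$, let $\alpha(r,x)$ be bounded, continuous, and Lipschitz in $x$. By Tanaka \cite{Tan}, the reflected equation
\[
dX_r=\alpha(r,X_r)\,dr+\sqrt2\,dW_r-\nu\,dL_r,\qquad X_0=x\in\Ob,
\]
has a pathwise unique strong solution. Here $X$ stays in $\Ob$, the process $L$ is continuous and increases only when $X\in\pO$, and $\nu$ is an outward unit normal at $X_r$. Uniqueness in law follows by the Yamada--Watanabe argument. For $\alpha=0$, the results of Bass and Hsu \cite{BH90,BH91}, rescaled to the generator $\Delta$, show that $X$ has transition density $p_t$ and that
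\[
E\int_0^t\gamma(X_r)\,dL_r=\int_0^t\!\!\int_{\pO}p_r(x,\zeta)\gamma(\zeta)\,\sigma(d\zeta)\,dr
\]
for bounded Borel $\gamma$. In a polytope, $dL$ therefore does not charge the times at which $X$ lies in two facets. By Girsanov's theorem, the same is true with a bounded drift. Thus $\nu\,dL=\sum_i\nu_i\,dL^i$, where $dL^i=1_{F_i}(X)\,dL$, and \eqref{FK} follows.

\section{Proof of Lemma \ref{lem-ratio}}\label{app-ratio}

\begin{proof}
Apply \eqref{duhamel} with the source at $x\in\Omega$, evaluate at $z$, and replace $\theta$ by $t-\theta$. Since $\beta_x\le R$, estimate \eqref{gauss} and identity \eqref{bridge} give
\[
\frac{p_t(z,x)}{G_t(z-x)}\le1+C_\eta R\int_0^t\!\!\int_{\pO}G_{\theta'}(\zeta-m)\exp\Big(\frac{\eta|\zeta-z|^2}{4\theta}\Big)\sigma(d\zeta)\,\frac{d\theta}{t-\theta}.
\]
Choose $\eta=\kappa^2/4$, and put $\lambda=\theta/(t(t-\theta))$. By \eqref{cone} and $\theta'\le\theta$,
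\[
\frac{\eta|\zeta-z|^2}{4\theta}\le\frac{|\zeta-m|^2}{16\theta'},\qquad
\frac{|\zeta-m|^2}{16\theta'}\ge\frac{r^2\lambda}{16}.
\]
The inner integrand is therefore at most
\[
(4\pi\theta')^{-d/2}\,e^{-|\zeta-m|^2/8\theta'}\,e^{-r^2\lambda/16}.
\]
By \eqref{surface}, the inner integral is at most $C(\theta')^{-1/2}e^{-r^2\lambda/16}$. Finally, $d\lambda=d\theta/(t-\theta)^2$ and $\theta'=\lambda(t-\theta)^2$, so
\[
\int_0^t\frac{e^{-r^2\lambda/16}}{(t-\theta)\sqrt{\theta'}}\,d\theta=\int_0^\infty\lambda^{-1/2}e^{-r^2\lambda/16}\,d\lambda=\frac{4\sqrt\pi}r .
\]
The resulting bound is independent of $t$, $z$ and $x$.
\end{proof}

\end{document}
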